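\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\Ex}{\mathbf{E}}
\newcommand{\gp}{\mathfrak{p}}
\newcommand{\qp}{q_\gp}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\hK}{\widehat{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fr}{\mathrm{Frob}_\gp}
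\newcommand{\lres}{\underline{\mathrm{res}}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Tr}{Trace}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator*{\res}{res}
\DeclareMathOperator{\ord}{ord}

\title{\bf The Riemann Hypothesis and\\ the Rank of an Elliptic Threefold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Let $\cS$ be a smooth projective surface over a number field $k$. An equation
$$y^2=x^3+Ax+B,\qquad A,B\in k(\cS),\quad 4A^3+27B^2\neq0,$$
defines a two-parameter family of elliptic curves. A smooth projective model
$\cE$ that is flat over $\cS$ and has a zero section is an {\bf elliptic
threefold}. Its rational sections form a finitely generated group $\cE(\cS/k)$.

Write $A_\gp(\cE)$ for the average trace of Frobenius on the fibers modulo a
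prime $\gp$ of norm $\qp$. For non-split $\cE$, Nagao's Conjecture in its
analytic form reads
\begin{equation}\label{nagao}
\res_{s=1}\sum_\gp-A_\gp(\cE)\frac{\log\qp}{\qp^s}=\rank\cE(\cS/k).
\end{equation}
Wazir \cite{Wa} deduced this from Tate's Conjecture for $\cE$ and $\cS$, which
prescribes the poles at $s=2$ of the $L$-series $L_2(\cE,s)$ and $L_2(\cS,s)$
attached to $H^2$. That hypothesis is very close to the conclusion.

We prove one of the two inequalities in (\ref{nagao}), for every non-split
elliptic threefold, with no hypothesis on $H^2$. In its place we use three
statements about $H^1$ and $H^0$.

\begin{description}
\item[(RH)] For every Abelian variety $P/\Q$, the completed $L$-function of $P$
is entire of order one, satisfies the usual functional equation, and vanishes
only on the line $\re s=1$.
\item[(BSD)] For every Abelian variety $P/\Q$, we have
$\rank P(\Q)\le\ord_{s=1}L(P,s)$.
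\item[(ZF)] There is a $\theta\in[\frac12,1)$ such that no Dedekind zeta function
vanishes for $\re s>\theta$.
\end{description}

The last statement is a weak form of the Riemann Hypothesis for number fields.
It is contained in Theorem 17.1 of the preprint \cite{Liu}, which extends
\cite{OA}. We keep it on the list so that nothing below depends on those
preprints.

\begin{thm}\label{main}
Assume {\rm(RH)}, {\rm(BSD)} and {\rm(ZF)}. Let $\cE\to\cS$ be a non-split
elliptic threefold over a number field $k$.
\begin{enumerate}
\item[(a)] We have
$$\liminf_{s\to1^+}\ (s-1)\sum_\gp-A_\gp(\cE)\frac{\log\qp}{\qp^s}
\ \ge\ \rank\cE(\cS/k).$$
\item[(b)] Suppose that $L_2(\cE,s)$ is meromorphic at $s=2$, with a pole of order
at most $\rank\NS(\cE/k)$. Then the expression in {\rm(a)} converges to
$\rank\cE(\cS/k)$. Nothing is assumed about $\cS$.
\item[(c)] Suppose in addition that $L_2(\cE,s)$ and $L_2(\cS,s)$ are meromorphic
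along $\re s=2$, and that $L_2(\cE,s)$ has no other pole on that line. Then
Nagao's formula holds in its original form:
$$\lim_{X\to\infty}\frac1X\sum_{\qp\le X}-A_\gp(\cE)\log\qp=\rank\cE(\cS/k).$$
\end{enumerate}
\end{thm}

The dimensions of the base and of the fibers play no role in the proof. We
therefore also obtain one half of Tate's Conjecture on the pole of $L_2$, for all
varieties.

\begin{thm}\label{general}
Assume {\rm(RH)} and {\rm(ZF)}, and let $\cV$ be a smooth projective variety over
a number field $k$.
\begin{enumerate}
\item[(a)] If $L_2(\cV,s)$ is meromorphic at a point $s\ne2$ of the line
$\re s=2$, then it does not vanish there.
\item[(b)] Assume also {\rm(BSD)}. If $L_2(\cV,s)$ is meromorphic at $s=2$, then it
has a pole there of order at least $\rank\NS(\cV/k)$.
\item[(c)] Assume also {\rm(BSD)}. The inequality of Theorem \ref{main}{\rm(a)}
holds for every Abelian variety over $k(\cV)$ with trivial trace.
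\end{enumerate}
\end{thm}

\begin{remark}
These results fall short of the full conjecture in two ways. They are
conditional, and the inequality opposite to Theorem \ref{main}(a) is obtained
only under the extra assumption of part (b). Our source of positivity is the
counting of zeros, and it works in one direction. We know of no implication
between our three hypotheses and Tate's Conjecture other than Theorem
\ref{general}.
\end{remark}

\subsection{History of the problem}

Nagao \cite{Na} proposed the limit formula of Theorem \ref{main}(c) for elliptic
curves over $\Q(T)$. Rosen and Silverman \cite{RS} introduced the form
(\ref{nagao}) and derived it, for elliptic surfaces, from Tate's Conjecture. To
recover the limit formula they also assumed that $L_2$ is holomorphic and
non-zero on the rest of the line $\re s=2$.

Their method was carried over to elliptic threefolds and Abelian fibrations by
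Wazir \cite{Wa,Wa2}, to Jacobians by Hindry and Pacheco \cite{HP}, and to general
fibrations by Hindry, Pacheco and Wazir \cite{HPW}. The last paper shows that any
two of the following imply the third: Tate's Conjecture for $\cE$, Tate's
Conjecture for $\cS$, and (\ref{nagao}). It retains the non-vanishing assumption
for the limit formula. Theorem \ref{general}(a) derives this non-vanishing from
(RH) and (ZF).

Starting from other hypotheses, Kim \cite{Ki} obtained Nagao's formula for certain
twist families from the Sato--Tate Conjecture. Kim and Murty \cite{KM} related
the Birch and Swinnerton-Dyer Conjecture to a modified form of the formula. For
a general fibration and Nagao's own sum, the only lower bound we know that
avoids a hypothesis on $H^2$ is the one given by Deligne's estimates. It loses
the number of transcendental classes in $H^2(\cE)/H^2(\cS)$, which is unbounded.

Michel \cite{Mi} and Silverman \cite{Si} combined the explicit formula with
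estimates for $A_\gp$ to bound the average rank of the fibers in a family. We
read their inequality backwards. The difficulty is its error term, the ratio of
the logarithm of the conductor to the logarithm of the length of the sum over
primes. For the fibers of $\cE$ over rational points, this ratio grows with the
degree of the discriminant. Most of this paper is devoted to removing that error.

\subsection{Outline of the Proof}

\begin{enumerate}
\item Both sides of (\ref{nagao}) are expressed through the odd part of $H^2$ of a
variety with an involution (Section 3).
\item For every $m$, we realize $m$ copies of this odd part as the entire odd part
of $H^2$ of an \'etale double cover of threefolds $\Sigma'\to\Sigma$ (Section 4).
\item Random curves on $\Sigma$ give Prym varieties over $\Q$. We take many
coefficients, each of size a small power of $X$. The conductors are then
typically at most $X^C$, with $C$ {\em independent of} $\Sigma$ (Section 5).
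\item Despite the small coefficients, we can compute the average trace of these
Prym varieties for primes as large as $X$ (Section 6).
\item The explicit formula gives the desired inequality for $\Sigma'$ up to an
absolute constant. We divide by $m$ and let $m\to\infty$ (Section 7).
\end{enumerate}

\begin{remark}
Step 2 is a variant of the Godeaux--Serre construction. Step 4 borrows two ideas.
One is the growth of sums of products in finite fields \cite{BKT,GK}. The other,
from Breuillard and Varj\'u \cite{BV}, is to count the factors of a random
polynomial by combining equidistribution modulo large primes with an effective
prime ideal theorem.
\end{remark}

\section{Basic Definitions and Notation}

Varieties are geometrically integral. We write $G_k$ for the absolute Galois group
of $k$, and $H^i(\cV)$ for $H^i_{\text{\'et}}(\cV/\bar k,\Q_l)$. For $\cV$ smooth
and projective, $a_\gp(\cV)$ and $b_\gp(\cV)$ are the traces of the geometric
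Frobenius $\fr$ on $H^1$ and $H^2$, and $\rho(\cV)=\rank\NS(\cV/k)$. Finite sets
of primes are discarded without comment. The notation of the later sections is
collected in the appendix.

\subsection{Fibral Frobenius Trace Values}

Let $\cS/k$ be a smooth projective variety of dimension $n\ge1$, and put
$K=k(\cS)$ and $\hK=\bar k(\cS)$. Let $J/K$ be an Abelian variety whose
$\hK/\bar k$-trace is zero. For an elliptic curve this means that the fibration is
non-split. Spread $J$ out to an Abelian scheme $\cJ\to U$ over a dense open set
$U\subset\cS$.

\begin{defn}
The average trace of $J$ is
$\displaystyle A_\gp(J)=\qp^{-n}\sum_{x\in U(\F_\gp)}a_\gp(\cJ_x)$.
\end{defn}

Shrinking $U$, or including the singular fibers as in \cite{Wa}, changes $A_\gp$ by
$O(\qp^{-1/2})$. This affects none of our statements.

\begin{prop}[\cite{Wa,HPW}]\label{hpw}
Let $\cV\to\cS$ be a flat morphism of smooth projective varieties whose generic
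fiber is a geometrically connected curve. Let $B$ be the trace of its Jacobian,
and $J$ the quotient of the Jacobian by $B$. Suppose that $B=0$ or $\cS=\PP^n$.
Then there is an Artin representation $\cG$ over $\Q$ such that
\begin{align*}
\qp^{-1}\bigl(b_\gp(\cV)-b_\gp(\cS)\bigr)&=-A_\gp(J)+\Tr(\fr|\cG)+O(\qp^{-1/2}),\\
\rho(\cV)-\rho(\cS)&=\rank J(K)+\dim\cG^{G_k}.
\end{align*}
\end{prop}

\begin{proof}
Take for $\cG$ the sum of the trivial representation and the space of vertical
divisors modulo pullbacks. The second formula and the equality
$a_\gp(\cV)=a_\gp(\cS)+a_\gp(B)$ are in \cite[\S2]{HPW}. Counting fiber by fiber,
with the Lang--Weil estimate above the discriminant, gives
$$\#\cV(\F_\gp)=(\qp+1)\#\cS(\F_\gp)
-\qp^n\bigl(a_\gp(B)+A_\gp(J)+1-\Tr(\fr|\cG)\bigr)+O(\qp^{n-1/2}).$$
The first formula follows on applying the Lefschetz formula to $\cV$ and $\cS$.
\end{proof}

\subsection{Involutions}

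A superscript ${}^-$ denotes the $(-1)$-eigenspace of an involution, which we call
the odd part.

\begin{defn}
An {\bf admissible pair} over $k$ is a smooth projective variety $\cV/k$ with an
involution $\iota$, defined over $k$, such that $H^1(\cV)^-=0$. We put
$$t_\gp(\cV)=\qp^{-1}\Tr\bigl(\fr|H^2(\cV)^-\bigr),\qquad
\rho^-(\cV)=\dim\bigl(\NS(\cV/k)\otimes\Q\bigr)^-.$$
\end{defn}

By the Weil Conjectures, the $t_\gp(\cV)$ are rational numbers bounded
independently of $\gp$.

\subsection{Lower Residues}

\begin{defn}
For a bounded real sequence $(c_\gp)$ and $\tau\in\R$, let
$$\lres_\tau(c_\gp)=\liminf_{\sigma\to0^+}\
\sigma\re\sum_\gp c_\gp\frac{\log\qp}{\qp^{1+\sigma+i\tau}}.$$
\end{defn}

Terms of size $O(\qp^{-1/2})$ do not affect this number, and neither do primes of
degree greater than one. Artin $L$-series have no zeros or poles on $\re s=1$ other
than the pole at $s=1$ coming from invariants. Hence adding $\Tr(\fr|\cG)$ to
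$c_\gp$ adds $\dim\cG^{G_k}$ to $\lres_0$, and leaves $\lres_\tau$ unchanged for
$\tau\ne0$.

For $k=\Q$ we shall work with finite sums. Given $X>1$, set
\begin{equation}\label{fejer}
F(x)=\Bigl(1-\frac{|x|}{\log X}\Bigr)_+\cos\tau x,\qquad
M_\tau(c_p;X)=\frac2{\log X}\sum_pc_p\frac{\log p}pF(\log p).
\end{equation}

\begin{lemma}\label{polya}
$\lres_\tau(c_p)\ge\liminf_{X\to\infty}M_\tau(c_p;X)$.
\end{lemma}

\begin{proof}
For $x\ge0$ we have
$e^{-\sigma x}=\sigma^2\int_0^\infty(\lambda-x)_+e^{-\sigma\lambda}d\lambda$.
Therefore
$$\sigma\re\sum_pc_p\frac{\log p}{p^{1+\sigma+i\tau}}
=\int_0^\infty M_\tau(c_p;e^\lambda)\,
\tfrac12\sigma^3\lambda^2e^{-\sigma\lambda}\,d\lambda.$$
The weight has total mass one, and its mass on any bounded interval tends to zero
with $\sigma$.
\end{proof}

\subsection{Summary of Basic Results}\label{basic}

We use the following known facts.

\begin{enumerate}
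\item {\bf The explicit formula} \cite{Me}. Assume (RH). Let $P/\Q$ be an Abelian
variety of dimension $g$ and conductor $N(P)$, with non-trivial zeros $1+i\gamma$.
Write $-L'/L(P,s)=\sum_{p,j}\beta(p^j)p^{-js}\log p$, so that
$|\beta(p^j)|\le2gp^{j/2}$. For $F$ as in (\ref{fejer}), $X\ge3$, and
$\widehat F(\gamma)=\int F(x)e^{i\gamma x}dx$,
\begin{equation}\label{explicit}
\sum_\gamma\widehat F(\gamma)=\log N(P)
-2\sum_{p,j}\beta(p^j)\frac{\log p}{p^j}F(j\log p)+O_\tau(g).
\end{equation}
The function $\widehat F$ is an average of two Fej\'er kernels, so it is
non-negative. If $\tau=0$, then $\widehat F(0)=\log X$.

\item {\bf Conductors} \cite{BK}. The exponents in $N(P)$ are bounded in terms of
$g$. At a semistable prime, the exponent is the toric rank of the reduction.

\item {\bf Specialization} \cite[\S\S11.1, 13.2]{Se}. For an Abelian variety over
$\Q(T_1,\dots,T_n)$, the specialization map on rational points is injective outside
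a thin subset of $\Q^n$. A thin subset of $\Z^n$ omits some residue class modulo
some prime.

\item {\bf Ekedahl's sieve} \cite{Ek}. Let $Z\subset\A^n_\Z$ be closed, with $Z_\Q$
of codimension at least two. The upper density of the points of $\Z^n$ that reduce
into $Z$ modulo some prime $p>M$ tends to zero as $M\to\infty$.

\item {\bf The prime ideal theorem.} Let $K$ be a product of $c(K)\ge0$ number
fields, of bounded total degree and with discriminant $d_K$. Let $\pi_p(K)$ be the
number of its primes of norm $p$. Under (ZF), the explicit formula of \cite{LO}
gives, for $y\ge2$,
\begin{equation}\label{pit}
\sum_{p\le y}\bigl(\pi_p(K)-c(K)\bigr)\log p\ll y^\theta\log^2(y|d_K|).
\end{equation}
\end{enumerate}

We also need the Lang--Weil estimate in families.

\begin{lemma}\label{lw}
Fix a morphism of finite type $W\to\A^n_\Z$ and an integer $d\ge0$. Let $a\in\Z^n$
satisfy $\dim W_{a,\Q}\le d$. Then there are a positive integer
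$n_a\le(2+|a|)^{O(1)}$ and a product of number fields $K_a$, of bounded degree and
with $\log|d_{K_a}|\ll\log(2+|a|)$, such that
$$p^{-d}\,\#W_a(\F_p)=\pi_p(K_a)+O(p^{-1/2})\qquad\text{for }p\nmid n_a.$$
If $\dim W_{a,\Q}<d$, then $K_a=0$.
\end{lemma}

\begin{proof}
Let $T\subset\A^n_\Z$ be an integral closed subscheme that dominates
$\mathrm{Spec}\,\Z$. Spread out the geometric components of the generic fiber over
$T$. We obtain an integer polynomial $h$, non-zero on $T$, with the following
property. Over $T\cap\{h\ne0\}$ the fibers have constant dimension, and their
$d$-dimensional geometric components are indexed by a finite \'etale cover.

By Noetherian induction, finitely many such sets cover $\A^n_\Q$. Choose one that
contains $a$. Put $n_a=|h(a)|$, and let $K_a$ be the algebra of the fiber of the cover
at $a$. It has bounded degree and is unramified outside $n_a$, which bounds its
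discriminant. The point count is the Lang--Weil estimate.
\end{proof}

\section{A Shioda--Tate Formula for the Odd Part}

Let $J\ne0$ and $\cJ\to U$ be as in Section 2.1. By equivariant resolution of
singularities, $\cJ$ has a smooth projective compactification $\cV/k$ to which $[-1]$
extends as an involution $\iota$. Let $\cF$ be the odd part of the $\Q$-vector space
whose basis is the set of geometric prime divisors contained in $\cV\setminus\cJ$.

\begin{prop}\label{shioda}
The pair $(\cV,\iota)$ is admissible, and
\begin{align*}
\rho^-(\cV)&=\rank J(K)+\dim\cF^{G_k},\\
t_\gp(\cV)&=-A_\gp(J)+\Tr(\fr|\cF)+O(\qp^{-1/2}).
\end{align*}
\end{prop}

\begin{proof}
1. Work over $\bar k$. On the generic fiber, the Albanese map of $\cV$ is a translate
of a homomorphism from $J$ to a constant Abelian variety. This homomorphism is zero,
because the trace of $J$ is zero. So the Albanese map is $\iota$-invariant, and
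$\iota$ acts trivially on $H^1(\cV)$ and on $\Pic^0(\cV)$.

\medskip\noindent
2. Tensor the exact sequence
$$\mathcal O(\cJ)^*\longrightarrow\mathrm{Div}_{\cV\setminus\cJ}(\cV)
\longrightarrow\Pic(\cV)\longrightarrow\Pic(\cJ)\longrightarrow0$$
with $\Q$ and take odd parts. Units on $\cJ$ come from $U$, so they are invariant.
Moreover $\Pic(\cJ)/\Pic(U)=\Pic(J/\hK)$, and $[-1]$ acts as $-1$ on $\Pic^0(J)$ and
trivially on $\NS(J)$. With Step 1, this gives an exact sequence of $G_k$-modules
$$0\longrightarrow\cF\longrightarrow(\NS(\cV)\otimes\Q)^-
\longrightarrow J^\vee(\hK)\otimes\Q\longrightarrow0.$$
Taking invariants proves the first formula, since $J^\vee$ is isogenous to $J$.

\medskip\noindent
3. Put $q=\qp$, $g=\dim J$ and $d=n+g$. For an $\iota$-stable locally closed subset
$W$ of the reduction of $\cV$, let $N^-(W)$ be the alternating trace of $\fr$ on
$H^*_c(W)^-$. This is half the difference between the numbers of fixed points of $\fr$
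and of $\iota\circ\fr$. It is therefore additive, and can be computed fiber by fiber.

By Step 1 and the Hard Lefschetz Theorem, $H^{2d}(\cV)^-$ and $H^{2d-1}(\cV)^-$
vanish, and
$$N^-(\cV)=q^{d-1}t_\gp(\cV)+O(q^{d-3/2}).$$
On a fiber $\cJ_x$ the odd part is the cohomology of odd degree, so
$N^-(\cJ_x)=-q^{g-1}a_\gp(\cJ_x)+O(q^{g-3/2})$. Summing over $x$ gives
$$N^-(\cJ)=-q^{d-1}A_\gp(J)+O(q^{d-3/2}).$$
Finally, $N^-(\cV\setminus\cJ)=q^{d-1}\Tr(\fr|\cF)+O(q^{d-3/2})$ by the Lang--Weil
estimate. The second formula follows.
\end{proof}

\section{An Isomorphism in Cohomology}

The next result multiplies the odd part of $H^2$ by an arbitrary integer, while
keeping the dimension equal to three.

\begin{prop}\label{amplify}
Let $(\cV,\iota)$ be an admissible pair over $k$, and let $m\ge1$. There is an
admissible pair $(\Sigma',\iota)$ over $\Q$, where $\dim\Sigma'=3$ and $\iota$ has no
fixed points, such that
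$$H^2(\Sigma')^-\cong\bigl(\mathrm{Ind}_{G_k}^{G_\Q}H^2(\cV)^-\bigr)^{\oplus m}
\qquad\text{and}\qquad\rho^-(\Sigma')\ge m\,\rho^-(\cV).$$
In particular, $\lres_\tau(t_p(\Sigma'))=m\,\lres_\tau(t_\gp(\cV))$ for all $\tau$.
\end{prop}

\begin{proof}
Let $W=(\mathrm{Res}_{k/\Q}\cV)^m\times\PP^7$. Let $\iota$ act diagonally, its action
on $\PP^7$ being to change the signs of four coordinates. In the K\"unneth
decomposition of $H^2(W)$, the terms $H^1\otimes H^1$ and $H^2(\PP^7)$ are
$\iota$-invariant. Hence $W$ is admissible, $H^2(W)^-$ is the representation in the
statement, and $\rho^-(W)\ge m\rho^-(\cV)$.

The fixed locus of $\iota$ has codimension at least four. A general three-dimensional
linear section $\Sigma$ of the projective variety $W/\iota$, defined over $\Q$,
therefore misses the image of that locus and is smooth. Let $\Sigma'$ be its inverse
image in $W$.

The complement of $\Sigma'$ is smooth and is a union of $\dim W-3$ affine open sets.
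By Artin vanishing and duality, $H^i_c(W\setminus\Sigma')=0$ for $i\le3$. So
$H^i(W)\to H^i(\Sigma')$ is an isomorphism for $i\le2$. It commutes with $\iota$ and
with $G_\Q$, and it carries divisor classes to divisor classes.

For the last assertion, $t_p(\Sigma')$ is $m$ times the sum of the $t_\gp(\cV)$ over
the primes $\gp$ of norm $p$.
\end{proof}

\section{A Family of Prym Varieties}

Assume (ZF), and put $\eps=(1-\theta)/10$, so that $\eps\le1/20$. The degree of our
family is dictated by the following lemma. Its proof is the quotient set argument of
\cite{BKT,GK}.

\begin{lemma}\label{sumprod}
There is an integer $\kappa\ge5$, depending only on $\eps$, with the following
property. Let $T\subset\F_q$ contain $0$ and $1$, generate the field $\F_q$, and
satisfy $\#T\ge q^\eps$. Then every element of $\F_q$ is a sum of $\kappa$ terms
$\pm a_1\cdots a_\kappa$ with $a_i\in T$.
\end{lemma}

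\begin{proof}
Let $T^\sharp$ be the set of sums of six terms $\pm a_1a_2a_3$ with $a_i\in T$. We
claim that
\begin{equation}\label{growth}
\#T^\sharp\ge\bigl((\#T)^{-2}+q^{-1}\bigr)^{-1}.
\end{equation}
Let $Q$ be the set of quotients $(a_1-a_2)/(a_3-a_4)$ with $a_i\in T$ and $a_3\ne a_4$.
If $\xi$ lies in $Q+1$ or in $TQ$, then clearing the denominator shows that
$\#T^\sharp\ge\#(T+\xi T)$. If some such $\xi$ is not in $Q$, then
$\#(T+\xi T)=(\#T)^2$, and (\ref{growth}) holds.

Otherwise $Q+1=Q$, and $aQ=Q$ for all non-zero $a\in T$. Then $Q$ is stable under
translation by all products of elements of $T$, so $Q=\F_q$. The equation
$a_1+\xi a_2=a_3+\xi a_4$ has at most $q(\#T)^2+(\#T)^4$ solutions in $T^4\times\F_q$.
Choose the $\xi$ with the fewest solutions. The Cauchy--Schwarz inequality then gives
(\ref{growth}).

We may assume that $q$ is large in terms of $\eps$. Iterate $T\mapsto T^\sharp$. By
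(\ref{growth}), the number $\#T/2$ is at least squared at each step, as long as
$(\#T)^2\le q$. So $(\#T)^2>q$ after a number of steps bounded in terms of $\eps$. One
more step gives $\#T>q/2$, and then $T+T=\F_q$.
\end{proof}

In the rest of this section and in the next, we fix an admissible pair
$(\Sigma',\iota)$ over $\Q$, of dimension three and without fixed points. Put
$\Sigma=\Sigma'/\iota$. For $W\subset\Sigma$, we write $W'$ for the inverse image of
$W$ in $\Sigma'$.

Implied constants may depend on $\Sigma'$, on $\tau$, and on the choices made below.
They do not depend on $X$, $Y$, $p$ or $u$. The numbers
$$e=\kappa+1,\qquad C_0=56\,(2e+3)^3$$
do {\em not} depend on $\Sigma'$.

\subsection{The Curves}

Let $\cL$ be a very ample line bundle on $\Sigma$, and put $r=h^0(\cL)$. After
replacing $\cL$ by a high power, we may assume that $\cL^3\le7r$ and that
$\wedge^2T_\Sigma\otimes\cL$ is generated by its sections.

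Embed $\Sigma$ in $\PP^{r-1}$ by a basis $x_0,\dots,x_{r-1}$ of $H^0(\cL)$ for which
$\Sigma_\infty=\Sigma\cap\{x_0=0\}$ is smooth. Both $\Sigma_\infty$ and
$\Sigma_\infty'$ are geometrically connected, being ample. Put
$\Sigma^\circ=\Sigma\setminus\Sigma_\infty$ and $y_i=x_i/x_0$.

Choose integer forms $g_1,g_2$ of degree $e$ that meet $\Sigma_\infty$ transversally in
a finite scheme $\Xi$. By Hilbert's Irreducibility Theorem, we can take $\Xi$ to be a
single closed point.

Let $\Lambda$ be the lattice of functions on $\Sigma^\circ$ given by integer
polynomials of degree at most $\kappa$ in the $y_i$. Fix a basis of $\Lambda$, and let
$\W$ be the affine space with $\W(\Z)=\Lambda^2$. For $u=(u_1,u_2)\in\W$, define
$$D_u=\{g_1+x_0^eu_1=g_2+x_0^eu_2=0\}\subset\Sigma.$$
The forms $x_0^eu_i$ are divisible by $x_0$, so $D_u\cap\Sigma_\infty=\Xi$ for every
$u$. Hence every $D_u$ is a curve, smooth along $\Xi$, and the family is flat.

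\subsection{The Singular Fibers}

\begin{lemma}\label{disc}
\begin{enumerate}
\item[(a)] No $D_u$ lies in a hyperplane.
\item[(b)] The $u$ for which $D_u$ is singular form a hypersurface $\{\Delta=0\}$ of
degree at most $C_0r$.
\item[(c)] There is a closed set $Z\subset\{\Delta=0\}$, of codimension at least two in
$\W$, outside which $D'_u$ is geometrically integral and is smooth apart from at most
two nodes.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The Koszul resolution of $\Xi$ on $\Sigma_\infty$ and Kodaira vanishing give
$H^0(\Sigma_\infty,\mathcal I_\Xi\otimes\cL)=0$. So $\Xi$ spans the hyperplane $x_0=0$,
which does not contain $D_u$.

(b) The $u_i$ take arbitrary $2$-jets at any two points of $\Sigma^\circ$. A
singularity at a given point is therefore an irreducible condition of codimension $4$.
A singularity there other than a node has codimension at least $5$. Singularities at two
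given points have codimension $8$. Since $\dim\Sigma=3$, the singular curves form an
irreducible hypersurface. Outside a closed subset $Z$ of codimension at least two in
$\W$, they have exactly one singular point, which is a node.

Now let $u$ run over a general line in $\W$. The singular points of the fibers form a
set of $\deg\Delta$ points of $\Sigma^\circ\times\A^1$. Put $G_i=g_i/x_0^e+u_i$. This
set is cut out by $G_1$, $G_2$, and the contractions of the relative form
$dG_1\wedge dG_2$ with the sections of $\wedge^2T_\Sigma\otimes\cL$. All these
equations extend to sections of $\cL^{\otimes(2e+3)}\boxtimes\mathcal O(2)$ on
$\Sigma\times\PP^1$. B\'ezout's bound for isolated solutions gives
$$\deg\Delta\le8(2e+3)^3\cL^3\le C_0r.$$

(c) Let $u\notin Z$ be a geometric point. Then $D_u'$ is reduced and has at most two
singular points, both nodes. A general member of the pencil spanned by the two equations
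of $D_u$ is a smooth surface. On its inverse image, which is smooth and connected, $D'_u$
has class $e\cL$.

Suppose that $D'_u=C_1+C_2$ with $C_1,C_2$ effective and non-zero. We may assume that
$a=C_1\cdot\cL\le e\cL^2/2$, the intersection numbers being taken on this surface. By the
Hodge Index Theorem,
$$C_1\cdot C_2=ea-C_1^2\ge ea-a^2/\cL^2\ge ea/2\ge3.$$
This is impossible with only two nodes.
\end{proof}

Scale $\Delta$ to have integer coefficients, and take closures over $\Z$. After we
discard a fixed finite set of primes, the smoothness and irreducibility statements above,
and the conclusions of Lemma \ref{disc}, hold modulo every remaining $p$.

\subsection{Ranks and Conductors}

For $\Delta(u)\ne0$, let $P_u$ be the Prym variety $(1-\iota)\mathrm{Jac}(D_u')$. Thus
$H^1(P_u)\cong H^1(D'_u)^-$.

\begin{lemma}\label{rank}
There are a prime $p_0$ and a class $u_0+p_0\Lambda^2$ on which $\Delta(u)\ne0$ and
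$\rank P_u(\Q)\ge\rho^-(\Sigma')$.
\end{lemma}

\begin{proof}
Consider the total space of the affine curves $D'_u\setminus\Xi'$ over $\W_\Q$. Solving
for the constant terms of $u_1$ and $u_2$ identifies it with the product of
$(\Sigma^\circ)'$ and an affine space. So its Picard group is
$\Pic(\Sigma')/\Z[\Sigma'_\infty]$.

By Lemma \ref{disc}(c), each vertical prime divisor is the full inverse image of a
hypersurface in $\W$, and is therefore principal. Hence this Picard group injects into
that of the generic fiber.

Choose $\rho^-(\Sigma')$ line bundles on $\Sigma'$ whose classes are odd and independent.
Restrict them to the generic curve $D'$ and apply $(1-\iota)^2$. As $[\Sigma'_\infty]$ is
$\iota$-invariant, we obtain independent points of the generic Prym variety. Now apply
fact 3 of Section \ref{basic}, after adding $\{\Delta=0\}$ to the thin set.
\end{proof}

We discard the prime $p_0$ as well. Fix a smooth non-zero function $w\ge0$ supported in
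$[-1,1]$. For large $X$, put
$$H=X^{\kappa/r}.$$
Let $u=u_0+p_0v$ be {\bf random}, where the coordinates of $v\in\Lambda^2$ are
independent and take the value $a\in\Z$ with probability proportional to $w(a/H)$. We
write $\Ex$ for the expectation, and set
$$z(u)=\sum_{p\,:\ u\bmod p\,\in\,Z}\log p.$$

\begin{lemma}\label{cond}
As $X\to\infty$, we have $\Ex\,z(u)=o(\log X)$ and
$$\Ex\log N(P_u)\le(2C_0\kappa+o(1))\log X.$$
\end{lemma}

\begin{proof}
By Lemma \ref{disc}(b),
$$z(u)\le\log|\Delta(u)|\le C_0r\log H+O(1)=C_0\kappa\log X+O(1).$$
The primes $p\le M$ contribute $O(M)$ to $z(u)$. The law of $u$ is at most a constant
times the uniform law on a cube centered at the origin. By Ekedahl's sieve, the
probability that some $p>M$ contributes is thus at most $\eta(M)+o(1)$, where
$\eta(M)\to0$. Letting first $X$ and then $M$ tend to infinity proves the first assertion.

If $u\bmod p\notin Z$, then $\mathrm{Jac}(D_u')$ is semistable at $p$, with toric rank at
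most two. It has good reduction unless $p\mid\Delta(u)$. By fact 2 of Section \ref{basic},
$$\log N(P_u)\le2\log|\Delta(u)|+O(1+z(u)),$$
and the second assertion follows.
\end{proof}

\section{The Average Traces}

For $x\in\Sigma(\F_q)$, put $\chi_q(x)=1$ if $x$ lifts to $\Sigma'(\F_q)$, and
$\chi_q(x)=-1$ otherwise. For a locally closed $W\subset\Sigma$, let
$$S_q(W)=\sum_{x\in W(\F_q)}\chi_q(x)=\#W'(\F_q)-\#W(\F_q).$$
This is the alternating trace of Frobenius on $H^*_c(W')^-$. We have
$S_q(\Sigma_\infty)\ll q^{3/2}$, since $\Sigma_\infty'$ is geometrically integral. As in
Step 3 of Proposition \ref{shioda}, it follows that
\begin{equation}\label{total}
S_q(\Sigma^\circ)\ll q^2,\qquad p^{-2}S_p(\Sigma^\circ)=t_p(\Sigma')+O(p^{-1/2}).
\end{equation}
Our task is to evaluate $\Ex\,S_q(D_u)$ for $q=p$ and $q=p^2$, with $q$ as large as $X$.

\subsection{Equidistribution}

For $Y\ge1$, consider the non-zero polynomials
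$$f=c_0+c_1y_1+\dots+c_{r-1}y_{r-1},\qquad c_i\in\Z,\quad|c_i|\le Y^{\eps/r}.$$
There are $O(Y^\eps)$ of them. Let $\cB_Y\subset\Sigma^\circ$ be the union of their zero
schemes, which we call the {\bf small hyperplanes}.

If $p>Y^\eps$, none of these polynomials is zero modulo $p$. For $q$ a power of such a
prime, Lemma \ref{disc} gives
\begin{equation}\label{trivial}
\#\cB_Y(\F_q)\ll Y^\eps q^2,\qquad
\#(D_u\cap\cB_Y)(\F_q)\ll Y^\eps\quad\text{if }u\bmod p\notin Z.
\end{equation}
For every $u$ we have the weaker bound $\#D_u(\F_q)\ll q$.

\begin{lemma}\label{equi}
Let $x\in\Sigma^\circ(\F_q)$ be a point whose coordinates generate $\F_q$. Suppose either
that $q\le Y\le X$ and $x\notin\cB_Y$, or that $q=p\le H^{1/2}$. Then
$$\Prob(x\in D_u)=q^{-2}+O(X^{-10}).$$
\end{lemma}

\begin{proof}
We first show that every element of $\F_q$ is the value at $x$ of an element of $\Lambda$
whose coordinates are $O(H^{1/2})$. In the second case, constants suffice.

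In the first case, let $T$ be the set of values $c_0+\sum c_iy_i(x)$ with
$0\le c_i\le Y^{\eps/r}$. These values are distinct, because $x\notin\cB_Y$. So
$\#T\ge q^\eps$, and $T$ contains $0$, $1$ and the $y_i(x)$. Lemma \ref{sumprod} now
supplies elements of $\Lambda$ with coordinates $O(Y^{\kappa\eps/r})=O(H^{1/2})$.

Let $\psi$ be a non-trivial additive character of $\F_q$. For $h\in\Lambda$ with
coordinates $h_j$, write $\psi(p_0h(x))=\exp(2\pi i\sum\alpha_jh_j)$. Let $\|\cdot\|$
denote the distance to $\Z$. By what we have just shown, $\|\sum\alpha_jh_j\|\ge1/3$ for
some $h$ with coordinates $O(H^{1/2})$. Hence $\|\alpha_j\|\gg H^{-1/2}$ for some $j$.

Poisson summation in that coordinate gives $\Ex\,\psi(u_i(x))\ll_MH^{-M}$ for every $M$.
This is $O(X^{-10})$, since $X$ is a fixed power of $H$. Finally, the condition $x\in D_u$
prescribes the two independent values $u_1(x)$ and $u_2(x)$. The lemma follows by Fourier
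inversion on $\F_q$.
\end{proof}

This already suffices for squares of primes.

\begin{prop}\label{squares}
For $p^2\le X$,
$$\Ex\,S_{p^2}(D_u)=p+O\bigl(p^{1/2}+p^2\Prob(u\bmod p\in Z)\bigr).$$
\end{prop}

\begin{proof}
Put $q=p^2$. Let $\Omega$ be the set of points of $\Sigma^\circ(\F_q)$ that lie neither in
$\cB_q$ nor in $\Sigma(\F_p)$. By Lemma \ref{equi}, (\ref{total}) and (\ref{trivial}), their
expected contribution is
$$q^{-2}\sum_{x\in\Omega}\chi_q(x)+O(X^{-7})\ll q^\eps\le p^{1/2}.$$
The remaining points of $D_u(\F_q)$ always contribute $O(q)$. If $u\bmod p\notin Z$, they
contribute $\#D_u(\F_p)+O(q^\eps)$, because $\chi_q=1$ on $\Sigma(\F_p)$. By Weil's estimate
this is $p+O(p^{1/2})$.
\end{proof}

\subsection{The Small Hyperplanes}

For $q=p$ the main term is bounded, while (\ref{trivial}) allows the small hyperplanes a
contribution of size $Y^\eps$. We must show that this contribution cancels. Put
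$$\delta_p=\Ex\,S_p(D_u\cap\Sigma^\circ)-p^{-2}S_p(\Sigma^\circ).$$
The next lemma says that the mean value of $\delta_p$ is constant over a long range of
primes. We can then determine it by moving down to primes where equidistribution is
complete.

\begin{lemma}\label{constant}
Fix $c>0$, and let $X^c\le Y\le X$. There is a real number $n_Y$, depending also on $X$,
such that
$$\sum_{p\in I}(\delta_p-n_Y)\frac{\log p}pG(\log p)=o(\log X)$$
for $G=1$ and for $G=F$, uniformly in intervals $I\subset[Y^{1/4},Y]$.
\end{lemma}

\begin{proof}
1. For $p\le Y$, Lemma \ref{equi} gives
\begin{equation}\label{reduce}
\delta_p=\Ex\,S_p(D_u\cap\cB_Y)-p^{-2}S_p(\cB_Y)+O(X^{-7}).
\end{equation}
We treat the two terms together. Let $(V,d)$ be either $(\Sigma^\circ,2)$ or
$(D_u\cap\Sigma^\circ,0)$, with $u$ in the support of our law. Number the polynomials that
define $\cB_Y$ as $f_1,f_2,\dots$. By Lemma \ref{disc}, each $V_\Q\cap\{f_i=0\}$ has a
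bounded number of irreducible components, all of dimension $d$.

\medskip\noindent
2. For each component of $V_\Q\cap\{f_i=0\}$ on which some $f_j$ with $j<i$ vanishes, choose
one such $f_j$. Let $h_i$ be the product of the chosen polynomials, and put
$$V_i=V\cap\{f_i=0,\ h_i\ne0\}.$$
The sets $V_i(\F_p)$ cover $(V\cap\cB_Y)(\F_p)$: a point lies in $V_i$ if $i$ is the least
index for which $f_i$ vanishes at it. For $i\ne j$, the scheme $(V_i\cap V_j)_\Q$ has
dimension less than $d$. (For $d=0$ this means that it is empty.)

Since $\deg h_i$ is bounded, the schemes $V_i$, $V_i'$ and $V_i\cap V_j$ are fibers of fixed
families, at integer parameters of size $X^{O(1)}$. Lemma \ref{lw} yields algebras $K_i$ and
$K_i'$, of bounded degree and with discriminants $X^{O(1)}$, such that
\begin{equation}\label{artin}
p^{-d}S_p(V\cap\cB_Y)=\sum_i\bigl(\pi_p(K_i')-\pi_p(K_i)\bigr)+O(Y^{2\eps}p^{-1/2}).
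\end{equation}
This holds unless $p$ divides one of $O(Y^{2\eps})$ positive integers of size $X^{O(1)}$.

There are thus $O(Y^{2\eps})$ exceptional primes $p\ge Y^{1/4}$. By (\ref{trivial}), the error
in (\ref{artin}) at such a prime is $O(Y^\eps)$, except when $d=0$ and $u\bmod p\in Z$. In that
case it is $O(p)$.

\medskip\noindent
3. Put $n(V)=\sum_i(c(K'_i)-c(K_i))$. We sum (\ref{artin}), using (\ref{pit}) and partial
summation. Since $G$ and $G'$ are bounded, we find
$$\sum_{p\in I}\bigl(p^{-d}S_p(V\cap\cB_Y)-n(V)\bigr)\frac{\log p}pG(\log p)
\ll\bigl(Y^{\eps-\frac{1-\theta}4}+Y^{2\eps-\frac18}+Y^{3\eps-\frac14}\bigr)\log^2X+z(u),$$
where the term $z(u)$ is present only for $d=0$. The three exponents are negative by our choice
of $\eps$, and $\Ex\,z(u)=o(\log X)$. In view of (\ref{reduce}), the lemma holds with
$n_Y=\Ex\,n(D_u\cap\Sigma^\circ)-n(\Sigma^\circ)$.
\end{proof}

\begin{prop}\label{primes}
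$\displaystyle\sum_p\delta_p\frac{\log p}pF(\log p)=o(\log X)$.
\end{prop}

\begin{proof}
Put $Y_j=X^{2^{-j}}$, and let $j_0\ge0$ be the least index with $Y_{j_0}\le H^{1/2}$. It does
not depend on $X$.

For $p\le Y_{j_0}$, the second case of Lemma \ref{equi} gives $\delta_p=O(X^{-7})$. Apply Lemma
\ref{constant} with $Y=Y_{j_0}$, $G=1$ and $I=[Y^{1/4},Y]$. Since
$\sum_{p\in I}(\log p)/p\gg\log X$, we get $n_{Y_{j_0}}=o(1)$.

The interval $[Y_{j+2},Y_{j+1}]$ is allowed in Lemma \ref{constant} both for $Y=Y_j$ and for
$Y=Y_{j+1}$. Comparing the two statements, again with $G=1$, gives $n_{Y_j}-n_{Y_{j+1}}=o(1)$.
Hence $n_{Y_j}=o(1)$ for $0\le j\le j_0$.

It remains to apply the lemma with $G=F$ to each of the intervals $(Y_{j+1},Y_j]$ with $j<j_0$,
and to add the results.
\end{proof}

\section{The Main Theorem}

We first obtain the inequality with a loss that does not depend on the variety.

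\begin{prop}\label{absolute}
Assume {\rm(RH)} and {\rm(ZF)}, and put $C=2C_0\kappa+\frac32$. Let $(\Sigma',\iota)$ be any
admissible pair over $\Q$, of dimension three and without fixed points. Then
$\lres_\tau(t_p(\Sigma'))\ge-C$ for all $\tau$. If {\rm(BSD)} holds as well, then
$$\lres_0(t_p(\Sigma'))\ge\rho^-(\Sigma')-C.$$
\end{prop}

\begin{proof}
1. Apply (\ref{explicit}) to $P_u$. The terms with $j\ge3$, and the discarded primes, contribute
$O(1)$.

Let $q$ be $p$ or $p^2$. If $p\nmid\Delta(u)$, then $\beta(q)=-S_q(D_u)$. If $p\mid\Delta(u)$ and
$u\bmod p\notin Z$, then $\beta(q)$ and $S_q(D_u)$ are both $O(q^{1/2})$. If $u\bmod p\in Z$, they
are both $O(q)$. Replacing $\beta(q)$ by $-S_q(D_u)$ throughout therefore costs
$$\ll\sum_{p\mid\Delta(u)}\frac{\log p}{p^{1/2}}+z(u)\ll(\log X)^{1/2}+z(u).$$
Taking expectations and using Lemma \ref{cond}, we obtain
\begin{align*}
\Ex\sum_\gamma\widehat F(\gamma)\le(2C_0\kappa+o(1))\log X
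&+2\sum_p\Ex\,S_p(D_u)\frac{\log p}pF(\log p)\\
&+2\sum_p\Ex\,S_{p^2}(D_u)\frac{\log p}{p^2}F(2\log p).
\end{align*}

\noindent
2. By Proposition \ref{squares} and Lemma \ref{cond}, the last term is at most
$(\frac12+o(1))\log X$. For the middle term, (\ref{total}) gives
$$\Ex\,S_p(D_u)=t_p(\Sigma')+\delta_p+S_p(\Xi)+O(p^{-1/2}).$$
The $\delta_p$ contribute $o(\log X)$ by Proposition \ref{primes}. Also
$|S_p(\Xi)|\le\#\Xi(\F_p)$, which has mean value one because $\Xi$ is a single closed point. So the
$S_p(\Xi)$ contribute at most $(1+o(1))\log X$. Dividing by $\log X$, we arrive at
$$\frac1{\log X}\,\Ex\sum_\gamma\widehat F(\gamma)\le M_\tau(t_p(\Sigma');X)+C+o(1).$$

\noindent
3. By (RH) the $\gamma$ are real, so the left side is non-negative. If $\tau=0$, it is at least
$\Ex\ord_{s=1}L(P_u,s)$. Under (BSD) this is at least $\rho^-(\Sigma')$, by Lemma \ref{rank}. Lemma
\ref{polya} completes the proof.
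\end{proof}

\begin{thm}\label{pairs}
Assume {\rm(RH)} and {\rm(ZF)}. Let $(c_\gp,R)$ be one of the following:
\begin{enumerate}
\item[(i)] $(t_\gp(\cV),\rho^-(\cV))$, for an admissible pair over $k$;
\item[(ii)] $(-A_\gp(J),\rank J(K))$, for an Abelian variety $J/K$ with trivial trace;
\item[(iii)] $(b_\gp(\cV)/\qp,\rho(\cV))$, for a smooth projective variety $\cV/k$.
\end{enumerate}
Then $\lres_\tau(c_\gp)\ge0$ for all $\tau\ne0$. If {\rm(BSD)} holds as well, then
$\lres_0(c_\gp)\ge R$.
\end{thm}

\begin{proof}
(i) By Propositions \ref{amplify} and \ref{absolute}, for every $m\ge1$ we have
$$m\,\lres_\tau(c_\gp)\ge-C,\qquad\text{and, under (BSD),}\qquad m\,\lres_0(c_\gp)\ge mR-C.$$
The constant $C$ does not depend on $m$. Divide by $m$ and let $m\to\infty$.

(ii) This follows from (i) and Proposition \ref{shioda}, since the Artin representation $\cF$
contributes equally to both sides.

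(iii) We may assume that $\dim\cV=n+1\ge2$. Blow up the finite intersection of $\cV$ with $n+1$
general hyperplanes. This adds the same permutation representation to $H^2(\cV)(1)$ and to
$\NS(\cV)$, so it does not affect the assertion. The blow-up is flat over $\PP^n$, with
geometrically connected curves as fibers. Now use (ii) and Proposition \ref{hpw}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
The series $\sum_\gp b_\gp(\cV)\qp^{-1-s}\log\qp$ differs from $-L_2'/L_2(\cV,s+1)$ by a function
holomorphic for $\re s>\frac12$. So if $L_2(\cV,s)$ is meromorphic at $2+i\tau$, then
$$\lres_\tau(b_\gp(\cV)/\qp)=-\ord_{s=2+i\tau}L_2(\cV,s).$$
Parts (a) and (b) thus follow from Theorem \ref{pairs}(iii). Part (c) is Theorem \ref{pairs}(ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(a) This is Theorem \ref{pairs}(ii) for the generic fiber of $\cE$.

(b) Put $\mathcal N(s)=\sum_\gp-A_\gp(\cE)\qp^{-s}\log\qp$. By Proposition \ref{hpw},
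\begin{equation}\label{logder}
\mathcal N(s)=-\frac{d}{ds}\log\frac{L_2(\cE,s+1)}{L_2(\cS,s+1)\,L(\cG,s)}
\end{equation}
up to a function holomorphic for $\re s>\frac12$. The assumption on $L_2(\cE,s)$, together with
Theorem \ref{pairs}(iii) for $\cS$, gives
$$\limsup_{s\to1^+}\,(s-1)\mathcal N(s)\le\rho(\cE)-\rho(\cS)-\dim\cG^{G_k}=\rank\cE(\cS/k).$$
Part (a) supplies the matching lower bound.

(c) By (\ref{logder}), $\mathcal N(s)$ is meromorphic along $\re s=1$, with at most simple poles. For
$\tau\ne0$, its residue at $1+i\tau$ is
$$\ord_{s=2+i\tau}L_2(\cS,s)-\ord_{s=2+i\tau}L_2(\cE,s).$$
The first order is at most zero by Theorem \ref{general}(a), and the second is at least zero by
assumption. But the residue is non-negative by Theorem \ref{pairs}(ii), so it vanishes.

Thus $\mathcal N(s)-\rank\cE(\cS/k)/(s-1)$ is holomorphic along the whole line. Choose a constant $c$
with $c\ge A_\gp(\cE)$ for all $\gp$. Apply the Wiener--Ikehara Theorem to the non-negative
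coefficients $(c-A_\gp(\cE))\log\qp$, and subtract the contribution of $c$ by the prime ideal
theorem. This gives the limit formula.
\end{proof}

\appendix
\section{Notation}

\begin{tabular}{ll}
$\qp$ & the norm of a prime $\gp$ of $k$.\\
$A_\gp$ & the average of the fibral Frobenius traces.\\
$\rho$, $\rho^-$ & the rank of the N\'eron--Severi group over the ground field, and of its odd part.\\
$t_\gp$ & the normalized trace of Frobenius on the odd part of $H^2$.\\
$\lres_\tau$ & the lower residue at $s=1+i\tau$.\\
$F$, $M_\tau$ & the test function and the finite mean in (\ref{fejer}).\\
$\eps,\kappa,e,C_0,C$ & constants depending only on the number $\theta$ in (ZF).\\
$\Sigma'\to\Sigma$ & an \'etale double cover of threefolds over $\Q$, with $\Sigma\subset\PP^{r-1}$.\\
$D_u$, $P_u$ & a curve on $\Sigma$, and the Prym variety of its double cover.\\
$\Xi$ & the closed point at infinity common to all the $D_u$.\\
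$\Delta$, $Z$ & the discriminant, and the exceptional locus of Lemma \ref{disc}.\\
$X$, $H$ & the bound for the primes, and the size $X^{\kappa/r}$ of the coefficients.\\
$z(u)$ & the sum of $\log p$ over the primes at which $u$ reduces into $Z$.\\
$S_q(W)$ & the difference $\#W'(\F_q)-\#W(\F_q)$.\\
$\cB_Y$ & the union of the small hyperplanes.
\end{tabular}

\end{document}
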